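\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}\def\AA{{\mathbb A}}\def\EE{{\mathbb E}}
\def\D{\mathfrak D}\def\F{\mathcal F}\def\f{\mathfrak f}\def\one{\mathbf 1}
\def\Cl{\operatorname{Cl}}\def\rk{\operatorname{rk}}\def\nul{\operatorname{nul}}
\def\Spec{\operatorname{Spec}}\def\div{\operatorname{div}}

\title{Stringy Euler characteristics and smoothness\\ of horospherical varieties of positive complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the local stringy Euler characteristic detects smoothness on every log terminal horospherical variety of complexity one. The main ingredient is a product formula, valid in any complexity, for $\QQ$-factorial horospherical cones over hyperplane arrangements. We deduce a bound for the length of the minimal model program. We also show that the criterion fails for general actions of complexity one and for torus actions of complexity two.
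\end{abstract}

\section{Introduction}

The stringy invariants of a log terminal variety \cite{Bat} agree with the usual ones when the variety is smooth. Batyrev and Moreau \cite{BM} found a converse. For a locally factorial horospherical embedding with projective closed orbits, the stringy Euler characteristic is at least the Euler characteristic, and equality forces smoothness. They conjectured the same for spherical varieties; see \cite{GHP} for a recent account of related criteria.

Langlois, Pech and Raibaut \cite{LPR} computed the stringy motivic volume of horospherical varieties of complexity one. They extended the criterion to simple locally factorial varieties whose polyhedral divisor has \emph{affine} locus and Cayley cones of full dimension. Such varieties are \'etale locally of complexity zero. The singularities that first appear in complexity one, such as the surface singularities of types $D$ and $E$, have projective locus and are not covered.

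In this paper we prove the criterion for all log terminal horospherical varieties of complexity one, and for a class of cones of arbitrary complexity. We do not address the conjecture for non-horospherical spherical varieties. In complexity at least two, our positive result assumes $\QQ$-factoriality and concerns the vertex only.

The ground field is $\CC$, and $G$ is a connected reductive group with Borel subgroup $B$. The \emph{complexity} of a $G$-variety is the codimension of a general $B$-orbit. A normal $G$-variety is \emph{horospherical} if every stabilizer contains a maximal unipotent subgroup. Its general orbit $G/H$ is then a torus bundle over the flag variety $G/P$, where $P=N_G(H)$. We write $-K_{G/P}=\sum a_\alpha D_\alpha$ in the basis of Schubert divisors. The contribution of a point $x$ to the stringy Euler characteristic $e_{st}(X)$ is denoted by $e_{st}(X,x)$, see Section~\ref{s:stringy}.

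\begin{theorem}\label{t:one}
Let $X$ be a log terminal horospherical variety of complexity one.
\begin{enumerate}[(i)]
\item For every $x\in X$ we have $e_{st}(X,x)\geq 1$, with equality if and only if $X$ is smooth at $x$.
\item If $X$ is complete and rational, then $e_{st}(X)\geq e(X)$, with equality if and only if $X$ is smooth.
\end{enumerate}
\end{theorem}

Let us explain the difficulty. The variety $X$ contains an open set $\Gamma\times G/H$, where $\Gamma$ is a curve. The formula of \cite{LPR} expresses $e_{st}(X)$ as a combination of volumes of polytopes. One of its coefficients is $e(\Gamma)$, which can be very negative. Moreover, when the locus is projective, some rays are contracted and the individual volumes can be small. Our remedy is to rewrite this signed sum as the expectation of a random variable which is at least $1$.

This works whenever $\Gamma\subset\PP^c$ is the complement of $m$ hyperplanes, and leads to the class of \emph{arrangement cones} of Definition~\ref{d:cone}. For $S\subset\{1,\dots,m\}$ let $\rk S$ be the rank of the corresponding linear forms. For $y\in\RR^m_{\geq0}$ put
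\begin{equation}\label{e:nul}
\nul(y)=\int_0^\infty\big(|S_h|-\rk S_h\big)\,dh\ \geq 0,\qquad\text{where } S_h=\{i\mid y_i>h\}.
\end{equation}
Let $l_{i1},l_{i2},\dots$ be the multiplicities of the prime divisors lying over the $i$-th hyperplane. Let $Y_1,\dots,Y_m$ be independent non-negative random variables with Laplace transforms
\begin{equation}\label{e:laplace}
\EE\big[\exp(-sY_i)\big]=\frac{1+s}{\prod_j(1+l_{ij}s)}.
\end{equation}
They exist by Lemma~\ref{l:Y}. Our main formula is the following.

\begin{theorem}\label{t:formula}
Let $X$ be a $\QQ$-factorial log terminal arrangement cone, of any complexity, with vertex $x$. Then
\[
e_{st}(X,x)=e_{st}(X)=|\Cl(X)|\cdot\frac{e(G/P)}{\prod_\alpha a_\alpha}\cdot\EE\big[\exp\nul(Y_1,\dots,Y_m)\big].
\]
Each of the three factors is at least $1$. Their product equals $1$ if and only if $X$ is smooth.
\end{theorem}

Batyrev and Gagliardi \cite{BG} showed that the stringy Euler characteristic decreases along the minimal model program of a spherical variety. Theorem~\ref{t:one} gives a quantitative version in complexity one.

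\begin{theorem}\label{t:mmp}
Let $X$ be a rational, projective, $\QQ$-factorial, log terminal horospherical variety of complexity one. Every $K_X$-negative divisorial contraction or flip lowers $e_{st}$ by at least $1$. Hence every minimal model program for $X$ has at most $e_{st}(X)-2$ birational steps.
\end{theorem}

Neither hypothesis on the action in Theorem~\ref{t:one} can be dropped.

\begin{theorem}\label{t:counter}
The affine fourfolds
\[
x_1^2+x_2^2+x_3^2=s^4+t^4\qquad\text{and}\qquad xy=z_1^3+z_2^3+z_3^3
\]
are factorial, log terminal and singular, and both satisfy $e_{st}=e=1$. The first has an action of $\mathrm{SO}_3\times\CC^*$ of complexity one. The second has a torus action of complexity two. In each case the only closed orbit is a point.
\end{theorem}

Torus actions over hyperplane arrangements were introduced by Hausen, Hische and Wrobel \cite{HHW}. Sums over flags of flats like those of Section~\ref{s:bergman} appear in the zeta functions of matroids \cite{JKU}. Positive formulas for $p$-adic volumes of toric quiver moment maps \cite{Ver} are a precedent for our expectation when every hyperplane carries two reduced divisors.

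The paper is arranged as follows. Sections~\ref{s:stringy} and~\ref{s:horo} collect what we need on stringy Euler characteristics and horospherical varieties. Section~\ref{s:bergman} proves the identity that removes the signs. Section~\ref{s:formula} proves Theorem~\ref{t:formula}. The last section contains the proofs of the other three theorems, together with examples.

\section{Stringy Euler characteristics}\label{s:stringy}

Log terminal varieties are normal and $\QQ$-Gorenstein. Let $X$ be log terminal. We write $A=A_X$ for the log discrepancy, extended to multiples of divisorial valuations by homogeneity.

\begin{definition}
Let $g:X'\to X$ be proper and birational, and let $p\in X'$. Choose $f:\tilde X\to X'$ such that $g\circ f$ is a log resolution, with exceptional divisors $E_j$. Put
\[
e_{st}(X,p)=\sum_J e\big(E_J^\circ\cap f^{-1}(p)\big)\prod_{j\in J}\frac1{A(E_j)},
\qquad E_J^\circ=\bigcap_{j\in J}E_j\setminus\bigcup_{j\notin J}E_j .
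\]
\end{definition}

By the change of variables formula of motivic integration, this constructible function of $p$ does not depend on $f$; see \cite{Bat,dFLNU}. Its integral over $X'$ with respect to the Euler characteristic is $e_{st}(X)$. We use the following standard properties, in the case $X'=X$.
\begin{itemize}
\item The function $e_{st}(X,\cdot)$ equals $1$ at smooth points and is preserved by smooth pullback.
\item If $g:X''\to X$ is crepant, then $e_{st}(X,x)=\int_{g^{-1}(x)}e_{st}(X'',\cdot)\,de$.
\item If a torus acts, the Euler integral of an invariant function equals its integral over the fixed locus.
\end{itemize}

Integrals over a rational cone are taken for the Lebesgue measure normalized by the lattice in its span.

\begin{lemma}\label{l:toric}
Suppose that $(X',p)$ is \'etale locally a toric variety with cone $\tau$, at a point of its closed orbit. Suppose that $K_{X'}-g^*K_X$ is supported on the toric boundary. Then $A$ is linear on $\tau$, and $e_{st}(X,p)=\int_\tau\exp(-A)$.
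\end{lemma}

\begin{proof}
Let $D$ be the toric boundary. The function $A$ is the support function of the $\QQ$-Cartier divisor $K_{X'}+D-g^*K_X$, so it is linear. Resolve by a smooth subdivision of $\tau$. The fiber over $p$ is a union of tori, and those of dimension zero correspond to the maximal cones. If a maximal cone has primitive generators $v_j$, the integral of $\exp(-A)$ over it is $\prod_jA(v_j)^{-1}$.
\end{proof}

\section{Horospherical actions}\label{s:horo}

Our references are \cite{Tim} and \cite[Section 3]{LPR}. Passing to a finite cover, we assume that $G$ is the product of a torus and a simply connected group. Let $Q\subset B$ be a maximal torus and $U\subset B$ the unipotent radical. We choose $H$ to contain the unipotent radical of the opposite Borel subgroup. The open $B$-orbit of $G/H$ is then the product of an affine space and the torus $T=P/H$. Its complement is the union of the \emph{colors}, which are the pullbacks of the $D_\alpha$ and are denoted in the same way.

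Let $M$ be the character lattice of $T$ and $N$ its dual. Each $\lambda\in M$ gives a $B$-eigenfunction $\chi^\lambda\in\CC(G/H)$. The algebra $\CC[G/H]=\bigoplus V(\lambda)$ is multiplicity free, and $V(\lambda)V(\lambda')=V(\lambda+\lambda')$.

\subsection{Arrangement cones}

A \emph{horospherical cone} is an affine horospherical variety $X$ with $\CC[X]^G=\CC$ and with a $G$-fixed point $x$, its \emph{vertex}. The algebra $\CC[X]$ is graded by highest weights. If both $\lambda$ and $-\lambda$ occur, the product of the two highest weight vectors is a nonzero constant. These vectors then do not vanish at $x$, so $\lambda=0$.

It follows that a $\CC^*$-action commuting with $G$ contracts $X$ to $x$. In particular, units on $X$ are constant and $\operatorname{Pic}X=0$. If $X$ is log terminal, then $e_{st}(X)=e_{st}(X,x)$.

\begin{definition}\label{d:cone}
A horospherical cone $X$ of complexity $c\geq1$ is an \emph{arrangement cone} if it has a $G$-stable open subset $\Gamma\times G/H$ such that
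\begin{enumerate}[(i)]
\item $\Gamma\subset\PP^c$ is the complement of distinct hyperplanes $\{z_i=0\}$, $1\leq i\leq m$, with empty intersection;
\item every prime divisor outside this open subset dominates either $\PP^c$ or one of these hyperplanes.
\end{enumerate}
Horospherical cones of complexity zero are also called arrangement cones, with $m=0$ and $\nul=0$.
\end{definition}

If $D$ dominates $\{z_i=0\}$, its valuation restricts on $\CC(\PP^c)$ to $l_D\operatorname{ord}_{z_i=0}$. The integer $l_D\geq1$ is the \emph{multiplicity} of $D$. Every hyperplane is dominated by some divisor, since otherwise the functions $z_k/z_i$ would be regular invariants. In complexity one, every horospherical cone with $\CC(X)^G$ rational is an arrangement cone.

We need two results of Batyrev and Moreau in complexity zero. The first is the value at $\mathbb L=1$ of their formula for the stringy volume.

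\begin{theorem}[{\cite[Theorems 4.3 and 5.3]{BM}}]\label{t:BM}
Let $X$ be a $\QQ$-Gorenstein horospherical cone of complexity zero, with colored cone $\sigma\subset N_\RR$. Let $\omega$ be the linear form equal to $-1$ on the primitive generators of the uncolored rays and to $-a_\alpha$ on the image of $D_\alpha$.
\begin{enumerate}[(i)]
\item We have $e_{st}(X)=e(G/P)\int_\sigma\exp\omega$.
\item If $X$ is factorial, then $e_{st}(X)\geq1$, with equality if and only if $X$ is smooth.
\end{enumerate}
\end{theorem}

Applying this to the spectrum of the Cox ring of $G/P$ gives
\begin{equation}\label{e:weyl}
e(G/P)\geq\textstyle\prod_\alpha a_\alpha .
\end{equation}

\subsection{Complexity one}\label{s:one}

Let $X$ be horospherical of complexity one, and let $C$ be the smooth projective curve with function field $\CC(X)^G$. Then $X$ is covered by open subsets $G\times^{P'}Z$. Here $P'$ is a parabolic subgroup acting through its Levi factor $L\supset Q$, and $Z$ is an affine horospherical $L$-variety with
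\[
\CC[Z]=\bigoplus_{\lambda\in\sigma^\vee\cap M}H^0\big(C_0,\mathcal O(\lfloor\D(\lambda)\rfloor)\big)\otimes V_L(\lambda).
\]
In this formula $\D=\sum\Delta_y\cdot[y]$ is a polyhedral divisor with tail $\sigma$ and locus $C_0\subset C$. Its \emph{Cayley cone} $C_y(\D)$ is generated by $\sigma\times\{0\}$ and $\Delta_y\times\{1\}$. If $X$ is log terminal, then $C_0$ is affine or $C_0=\PP^1$, by \cite[Theorem 2.22]{LT}.

\section{Integration on the Bergman fan}\label{s:bergman}

Let $\Gamma\subset\PP^c$ be as in Definition~\ref{d:cone}, with $c\geq1$, and write $[m]=\{1,\dots,m\}$. For $F\subset[m]$ let $E_F\subset\CC^{c+1}$ be the common kernel of the $z_i$ with $i\in F$. The set $F$ is a \emph{flat} if no other $z_i$ vanishes on $E_F$.

For flats $F'\subsetneq F$, let $\Gamma(F',F)\subset\PP(E_{F'}/E_F)$ be the complement of the hyperplanes indexed by $F\setminus F'$. For a flat $K\subset F$, the varieties $\Gamma(F',F)$ with $F'\supset K$ partition $\PP(E_K/E_F)$. Hence
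\begin{equation}\label{e:rows}
\sum_{K\subset F'\subsetneq F}e\big(\Gamma(F',F)\big)=\rk F-\rk K .
\end{equation}

Let $\one_F\in\RR^m$ be the indicator vector of $F$, and let $\one=\one_{[m]}$. To a flag of flats $\f:[m]=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_{k+1}=\emptyset$ we attach
\[
\Gamma_\f=\prod_{s=0}^k\Gamma(F_{s+1},F_s)\qquad\text{and}\qquad
\hat\tau_\f=\Big\{\sum_{s=0}^kt_s\one_{F_s}\ \Big|\ t_0\in\RR,\ t_1,\dots,t_k\geq0\Big\}.
\]
The cones $\tau_\f=\hat\tau_\f/\RR\one$ form a smooth fan in $\RR^m/\RR\one$, the \emph{Bergman fan}. The closure $\bar\Gamma$ of $\Gamma$ in the associated toric variety is its wonderful compactification. It is complete, and it meets the orbit of $\tau_\f$ transversally along a copy of $\Gamma_\f$; see \cite{DP,AK,Tev}.

Let $\mu$ be the signed measure on $\RR^m$ obtained by summing, over all $\f$, the measure $e(\Gamma_\f)\,dt_0\cdots dt_k$ on $\hat\tau_\f$. For $u\in\RR^m$ put
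\[
r(u)=\max_J\sum_{i\in J}u_i ,
\]
where $J$ runs over the \emph{bases}, that is, the subsets with $|J|=\rk J=c+1$. For $u\geq0$ the greedy algorithm gives $r(u)=\int_0^\infty\rk\{i\mid u_i>h\}\,dh$. Thus $\nul(u)=\sum_iu_i-r(u)$, and $r=\sum_st_s\rk F_s$ on $\hat\tau_\f$.

\begin{lemma}\label{l:tail}
For every $y\in\RR_{\geq0}^m$ we have $\displaystyle\int_{u\geq y}\exp(-r(u))\,d\mu(u)=\exp(-r(y))$.
\end{lemma}

\begin{proof}
Define a triangular matrix $\Lambda$ indexed by the flats. Its nonzero entries are among $\Lambda_{F,F}=-\rk F$ and $\Lambda_{F,F'}=e(\Gamma(F',F))$ for $F'\subsetneq F$.

Consider piecewise constant decreasing paths in the set of flats. Give a stay of duration $t$ at $F$ the weight $\exp(-t\rk F)$, and a jump from $F$ to $F'$ the weight $\Lambda_{F,F'}$. The weight of a path is the product of these, and we integrate over the jump times. By Duhamel's expansion, which is finite here, $\exp(t\Lambda)_{F,F'}$ is the total weight of the paths of duration $t$ from $F$ to $F'$.

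The same holds for paths confined to the flats containing a given flat $K$, with $\Lambda$ replaced by the corresponding principal submatrix. By \eqref{e:rows}, every row of this submatrix sums to $-\rk K$. So the confined paths of duration $t$ have total weight $\exp(-t\rk K)$, whatever their starting point.

A point $u\geq0$ of $\hat\tau_\f$ defines the path $h\mapsto\{i\mid u_i>h\}$, which starts at $[m]$ and ends at $\emptyset$. This identifies $\exp(-r)\,d\mu$ with the weight of paths. The condition $u\geq y$ says that at time $h$ the path contains the flat $K_h$ generated by $\{i\mid y_i>h\}$.

The flat $K_h$ is piecewise constant and decreasing in $h$. Hence, for $t\geq\max_iy_i$, the paths of duration $t$ satisfying this condition have total weight $\exp(-\int_0^\infty\rk K_h\,dh)=\exp(-r(y))$. As $t\to\infty$, the weight of those which have not reached $\emptyset$ tends to zero, because nonempty flats have positive rank.
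\end{proof}

Below, $\xi,\xi_1,\xi_2,\dots$ are independent exponential random variables of mean $1$.

\begin{lemma}\label{l:Y}
There is a random variable $Y_i\geq0$ satisfying \eqref{e:laplace}. The density $p_i$ of $\sum_jl_{ij}\xi_j$ is given by
\[
p_i(u)=\EE\big[\exp(Y_i-u)\,\mathbf 1_{\{Y_i\leq u\}}\big].
\]
Moreover, $Y_i=0$ almost surely if and only if the sequence $(l_{ij})_j$ consists of the single term $1$.
\end{lemma}

\begin{proof}
We have $\frac{1+s}{1+ls}=\frac1l+\big(1-\frac1l\big)\frac1{1+ls}$. So we may take $Y_i=\varepsilon\,l_{i1}\xi_1+\sum_{j\geq2}l_{ij}\xi_j$, where $\varepsilon\in\{0,1\}$ is independent of the $\xi_j$ and vanishes with probability $1/l_{i1}$. This also gives the last assertion. Comparing Laplace transforms shows that $\sum_jl_{ij}\xi_j$ has the law of $Y_i+\xi$, which gives the formula for $p_i$.
\end{proof}

\section{Computing the stringy Euler characteristic}\label{s:formula}

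We now prove Theorem~\ref{t:formula}. Let $X$ be a $\QQ$-factorial log terminal arrangement cone. If $c=0$, its colored cone is simplicial, and the generators appearing in Theorem~\ref{t:BM} span a sublattice of index $|\Cl(X)|$. The result then follows from that theorem and \eqref{e:weyl}. So we assume $c\geq1$.

\subsection{A toroidal model}

Let $\tilde M$ be the lattice of monomials $z^k\chi^\lambda$ with $\sum k_i=0$ and $\lambda\in M$. Its dual is $\tilde N=(\ZZ^m/\ZZ\one)\oplus N$. Let $\mathcal D$ consist of the colors and the prime divisors outside $\Gamma\times G/H$. Put $a_D=a_\alpha$ if $D=D_\alpha$, and $a_D=1$ otherwise.

Each $D\in\mathcal D$ defines a vector $v_D\in\tilde N$. Its first component is $l_D\one_{\{i\}}$ if $D$ lies over the $i$-th hyperplane, and is zero if $D$ dominates $\PP^c$.

The product of $\Gamma$ with the open $B$-orbit has trivial class group, and its units are the monomials up to scalars. We get an exact sequence
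\[
0\to\tilde M\to\ZZ^{\mathcal D}\to\Cl(X)\to0 .
\]
The group $\Cl(X)$ is finite, because $X$ is $\QQ$-factorial and $\operatorname{Pic}X=0$. So the $v_D$ form a basis of $\tilde N_\RR$, with determinant $\pm|\Cl(X)|$. Let $\tilde\sigma$ be the cone they generate. For $w\in\RR^{\mathcal D}$ define $u(w)\in\RR^m$ by
\[
u(w)_i=\sum_{D\text{ over }\{z_i=0\}}l_Dw_D .
\]
The map $u$ is surjective, and $\sum w_Dv_D$ projects to $u(w)$ modulo $\RR\one$.

\begin{lemma}\label{l:integral}
We have
\[
e_{st}(X)=e(G/P)\sum_\f e(\Gamma_\f)\int_{\tilde\sigma\cap(\tau_\f\times N_\RR)}\exp(-A),
\]
where each integral is taken for the measure of $\tau_\f\times N_\RR$. On these cones,
\begin{equation}\label{e:A}
A\Big(\sum w_Dv_D\Big)=\sum a_Dw_D-\nul(u(w)).
\end{equation}
\end{lemma}

\begin{proof}
The highest weight vectors of weight $\lambda$ in $\CC[X]$, if there are any, are the $f\chi^\lambda$ where $f\in\CC[\Gamma]$ has order at least some integer $k_i$ along each $\{z_i=0\}$. Such an $f$ is $z^k$ times a form of degree $-\sum k_i$. Hence $\CC[X]^U$ is spanned by the monomials in $\tilde\sigma^\vee$.

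Let $V$ be the closure of $\Gamma\times T$ in $X$. Restriction identifies $\CC[X]^U$ with $\CC[V]$. So $V$ is also the closure of $\Gamma\times T$ in the affine toric variety of $\tilde\sigma$.

Let $\Sigma$ be the fan generated by the cones $\tilde\sigma\cap(\tau_\f\times N_\RR)$. Its toric variety maps to that of the Bergman fan, and we let $V'$ be the preimage of $\bar\Gamma$. By transversality, $V'$ is a toroidal embedding of $\Gamma\times T$ with cones those of $\Sigma$. It is proper over $V$ since $\bar\Gamma$ is complete. Thus $X'=G\times^PV'\to X$ is proper and birational, and it is the identity on $\Gamma\times G/H$.

If a cone of $\Sigma$ has full dimension in some $\tau_\f\times N_\RR$, its stratum in $X'$ is $G/P\times\Gamma_\f$. On every other stratum $T$ acts without fixed points, so the Euler characteristic vanishes. The first formula now follows from Lemma~\ref{l:toric}.

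To compute $A$, fix a basis $J$. Let $\eta$ be the product of three forms: the logarithmic volume form of the torus $\{\prod_{i\in J}z_i\neq0\}\subset\PP^c$, the invariant volume form along the fibers of $G/H\to G/P$, and a form on $G/P$ with divisor $-\sum a_\alpha D_\alpha$.

Along the divisor of $\bar\Gamma$ attached to a flat $F$, the first form has order $\rk F-|F\cap J|-1$. So along a toroidal divisor whose primitive vector projects to $u$, the order of $\eta$ is $r(u)-\sum_{i\in J}u_i-1$. In particular, on $X$,
\[
\div\eta=\sum_{i\notin J}\ \sum_{D\text{ over }\{z_i=0\}}l_D\,D-\sum_{D\in\mathcal D}a_D\,D .
\]
A multiple of each $D$ is the divisor of a monomial. Hence the toroidal valuation $\sum w_Dv_D$ takes the value $w_D$ on $D$. With $u=u(w)$, its log discrepancy is therefore
\[
r(u)-\sum_{i\in J}u_i-\sum_{i\notin J}u_i+\sum a_Dw_D ,
\]
which is \eqref{e:A}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:formula}}

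\paragraph{The formula.}
Fix $u\in\RR^m$ with class $\bar u$ modulo $\RR\one$. In the coordinates $w$, the subspace $\{\bar u\}\times N_\RR$ is the union of the fibers $\{u(w)=u+t\one\}$ for $t\in\RR$. The change of coordinates has Jacobian $|\Cl(X)|$.

Under $w\mapsto u(w)$, the measure $\exp(-\sum a_Dw_D)\,dw$ on $\RR^{\mathcal D}_{\geq0}$ has fiber integrals $\prod_ip_i(u_i)/\prod_\alpha a_\alpha$. Here $p_i$ is the density of Lemma~\ref{l:Y}. By \eqref{e:A},
\[
\int_{\tilde\sigma\cap(\{\bar u\}\times N_\RR)}\exp(-A)
=\frac{|\Cl(X)|}{\prod a_\alpha}\int_\RR\exp\big(\nul(u+t\one)\big)\prod_ip_i(u_i+t)\,dt .
\]
Integrating over the cones $\tau_\f$ and applying Lemma~\ref{l:integral}, we obtain
\[
e_{st}(X)=|\Cl(X)|\,\frac{e(G/P)}{\prod a_\alpha}\cdot I,\qquad
I=\int\exp\Big(\sum_iu_i-r(u)\Big)\prod_ip_i(u_i)\,d\mu(u).
\]
The integral over each $\hat\tau_\f$ has a non-negative integrand, and it converges since $X$ is log terminal. So we may insert the expression for $p_i$ from Lemma~\ref{l:Y} and exchange integral and expectation. With $Y=(Y_1,\dots,Y_m)$, Lemma~\ref{l:tail} gives
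\[
I=\EE\Big[\exp\Big(\sum_iY_i\Big)\int_{u\geq Y}\exp(-r(u))\,d\mu(u)\Big]
=\EE\Big[\exp\Big(\sum_iY_i-r(Y)\Big)\Big]=\EE\big[\exp\nul(Y)\big].
\]
This is the formula. Its factors are at least $1$ by \eqref{e:nul} and \eqref{e:weyl}.

\paragraph{The case of equality.}
If $X$ is smooth, then $e_{st}(X,x)=1$. Conversely, suppose $e_{st}(X)=1$. Then $X$ is factorial and $\nul(Y)=0$ almost surely.

Let $S$ be the set of indices $i$ for which $Y_i$ is not almost surely zero. With positive probability, all the $Y_i$ with $i\in S$ are positive. So \eqref{e:nul} forces $\rk S=|S|$, and we may choose a basis $J\supset S$.

For $D\in\mathcal D$ let $x_D\in\tilde M$ be the monomial with divisor $D$. These functions generate $\CC[X]^U$. Let $f_i$ be the product of the $x_D^{l_D}$ over the divisors $D$ lying over $\{z_i=0\}$. Then $f_i/f_k=z_i/z_k$, so the $f_i$ satisfy the same linear relations as the $z_i$.

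For $i\notin J$, Lemma~\ref{l:Y} shows that $f_i$ is a single generator $x_D$. This generator is a linear combination of the $f_k$ with $k\in J$, so we discard it. The number of remaining generators is
\[
(m-1+\rk M)-(m-c-1)=c+\rk M=\dim\CC[X]^U .
\]
Hence they are algebraically independent.

Let $R_1$ be the polynomial ring on the remaining $x_D$ with $D$ stable under $G$. These generators are $G$-eigenfunctions. Let $R_2$ be the algebra generated by the $G$-translates of the $x_{D_\alpha}$. The product of two simple submodules of $\CC[X]\subset\CC[\Gamma]\otimes\CC[G/H]$ is simple, so $R_2^U=\CC[x_{D_\alpha}]$. The multiplication map $R_1\otimes R_2\to\CC[X]$ is thus bijective on $U$-invariants, hence bijective.

So $X$ is the product of an affine space and $X_2=\Spec R_2$. The weights of the $x_{D_\alpha}$ are dual to the coroots $\alpha^\vee$, hence linearly independent. Therefore $X_2$ is a factorial horospherical cone of complexity zero, and $e_{st}(X_2)=1$. It is smooth by Theorem~\ref{t:BM}(ii), and so is $X$.\qed

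\section{The smoothness criterion and its limits}

\subsection{Horospherical varieties of complexity one}

Let $X$ be a log terminal horospherical variety of complexity one. We use the notation of Section~\ref{s:one} and begin with the fixed points of the maximal torus.

\begin{lemma}\label{l:fixed}
\begin{enumerate}[(i)]
\item Each connected component of $X^Q$ is a point or a curve identified with an open subset of $C$ by the rational map $X\dashrightarrow C$.
\item On such a curve, $e_{st}(X,\cdot)$ takes its minimum at the general point.
\item If $X$ is $\QQ$-factorial, then Theorem~\ref{t:one}(i) holds at every point of $X^Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X^Q$ lie in a chart $G\times^{P'}Z$. After translating by the Weyl group, we may assume $x\in Z$. Near $x$, the variety $X$ is the product of $Z$ and an affine space, and $X^Q=Z^Q$.

A $Q$-fixed point of an affine $L$-variety has a closed orbit, and a closed orbit in $Z$ is fixed pointwise by $[L,L]$. So $Z^Q=Z^L$. This fixed locus embeds as a closed subset of $\Spec H^0(C_0,\mathcal O)$, which proves (i).

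If $C_0=\PP^1$, then $Z$ is an arrangement cone with vertex $x$. In this case $x$ is isolated in $X^Q$, and (iii) is Theorem~\ref{t:formula}.

Suppose that $C_0$ is affine, and let $y\in C_0$ be the image of $x$. Shrink $C_0$ so that $\Delta_{y'}=\sigma$ for $y'\neq y$, and so that there is an \'etale map $t:C_0\to\AA^1$ with $t^{-1}(0)=\{y\}$. The formula for $\CC[Z]$ shows that $Z=C_0\times_{\AA^1}Z_y$. Here $Z_y$ is the affine horospherical $(L\times\CC^*)$-variety of complexity zero with cone $C_y(\D)$.

The image of $x$ is the only $L$-fixed point of $Z_y$ over $0$, so $Z_y$ is a cone with this vertex. It is $\QQ$-Gorenstein, and it is $\QQ$-factorial if $X$ is. Indeed these properties descend along \'etale maps and can be checked at the vertex. Thus (iii) follows from the case $c=0$ of Theorem~\ref{t:formula}.

Finally, suppose that $x$ lies on a fixed curve, so that $\sigma$ has full dimension. By Theorem~\ref{t:BM}(i), $e_{st}(X,x)$ is $\int_{C_y(\D)}\exp\omega$ times a positive constant independent of $y$. The restriction of $\omega$ to $\sigma$ is also independent of $y$.

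At a general point of the curve, the Cayley cone is $\sigma\times\RR_{\geq0}$ and the integral equals $\int_\sigma\exp\omega$. The cone $C_y(\D)$ has an uncolored ray whose primitive generator $v$ has last coordinate $\kappa\geq1$. Since $\omega(v)=-1$, the integral over the subcone $\sigma+\RR_{\geq0}v$ is already $\kappa\int_\sigma\exp\omega$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
(i) We first reduce to a fixed point. Remove the boundary of the orbit of $x$, and choose a chart as above. After translation, $x\in Z$ and $L\cdot x$ is closed in $Z$. This orbit is a torus $L/L_x$.

Lift a basis of its characters to $L$-eigenfunctions on $Z$. Where they do not vanish, they define an equivariant map to $L/L_x$. Let $S$ be the component through $x$ of the fiber of this map. Then $L\times S\to Z$ is smooth. So $S$ is log terminal, $e_{st}(S,x)=e_{st}(X,x)$, and $S$ is smooth at $x$ exactly when $X$ is. Moreover, $S$ is horospherical of complexity one under $L_x^\circ$. We may therefore assume that $X$ is affine and that $x$ is fixed by $G$.

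Let $g:X'\to X$ be a small projective $\QQ$-factorialization \cite[Corollary 1.4.3]{BCHM}. It is crepant, and the action of the connected group $G$ lifts to it. If $g$ is an isomorphism over $x$, we conclude by Lemma~\ref{l:fixed}(iii).

Otherwise $x$ is singular, and $\Phi=g^{-1}(x)$ is projective of positive dimension. By Lemma~\ref{l:fixed}(i), $\Phi^Q$ is a disjoint union of points and copies of $C$. If a copy of $C$ occurs, then every $G$-invariant regular function on $X$ is constant. The locus of $X$ is then projective, so $C=\PP^1$.

Since $\Phi$ is projective of positive dimension, $\Phi^Q$ contains at least two points. Hence $e(\Phi^Q)\geq2$. Parts (ii) and (iii) of Lemma~\ref{l:fixed} now give
\[
e_{st}(X,x)=\int_{\Phi^Q}e_{st}(X',\cdot)\,de\ \geq\ e(\Phi^Q)\geq2 .
\]

(ii) We have $e_{st}(X)-e(X)=\int_{X^Q}\varphi\,de$, where $\varphi=e_{st}(X,\cdot)-1\geq0$. The components of $X^Q$ are points and copies of $\PP^1$. On a copy of $\PP^1$ where $\varphi$ has general value $\varphi_0$, the integral is $2\varphi_0+\sum_x(\varphi(x)-\varphi_0)$. All these terms are non-negative by Lemma~\ref{l:fixed}(ii).

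So $e_{st}(X)\geq e(X)$, with equality exactly when $X$ is smooth along $X^Q$. The singular locus is complete and $Q$-stable, so it meets $X^Q$ unless it is empty.
\end{proof}

Rationality is needed in (ii). The product of an elliptic curve and a singular projective toric surface has $e_{st}=e=0$.

\subsection{The minimal model program}

Let $X$ be as in the previous subsection. Its real $G$-invariant valuations are parametrized by copies of $N_\RR\times\RR_{\geq0}$, one for each $y\in C$, glued along $N_\RR$. For $\Gamma\subset C$ small enough, let $\mu_\Gamma$ be the signed measure which is $e(\Gamma)$ times Lebesgue measure on $N_\RR$, plus Lebesgue measure on the half-spaces with $y\notin\Gamma$. Lemma~\ref{l:toric}, applied to the desingularization of \cite[Section 5.3]{LPR}, gives
\begin{equation}\label{e:LPR}
e_{st}(X)=e(G/P)\int\exp(-A_X)\,d\mu_\Gamma ,
\end{equation}
where the integral is over the valuations with a center on $X$. This is the value at $\mathbb L=1$ of \cite[Theorem 1.1]{LPR}.

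\begin{proof}[Proof of Theorem~\ref{t:mmp}]
Let $f:X\to X_0$ be the extremal contraction, and let $X^+$ be its flip, or $X_0$ itself if $f$ is divisorial. The group $G$ acts on all three varieties. We use the description of such a step as a variation of quotients by $\CC^*$ \cite{Tha}.

Choose a $B$-semi-invariant rational top form $\eta$, and represent the canonical divisors by $\div\eta$. Put
\[
W=\Spec_{X_0}\bigoplus_{j\in\ZZ}f_*\mathcal O_X(jK_X)\,t^j .
\]
The negative and positive parts of this algebra are finitely generated, with relative Proj equal to $X$ and $X^+$ respectively. So $W$ is a normal horospherical $(G\times\CC^*)$-variety of complexity one. It has the same curve $C=\PP^1$ and the same flag variety as $X$, and its lattice is $N\oplus\ZZ$.

The algebra is cut out by the valuations of the prime divisors of the canonical $\CC^*$-torsor over the smooth locus of $X$. Hence every prime divisor of $W$ comes from that torsor. It follows that $t^{-1}\eta\wedge dt/t$ generates the canonical sheaf of $W$.

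An invariant valuation of $W$ is a pair $(v,\theta)$, where $v$ is an invariant valuation of $X$ and $\theta$ is the value on $t$. For $j>0$ sufficiently divisible, the degree $j$ part generates $\mathcal O_{X^+}(jK_{X^+})$, and the degree $-j$ part generates $\mathcal O_X(-jK_X)$. So $(v,\theta)$ has a center on $W$ if and only if
\[
v(K_{X^+})\leq\theta\leq v(K_X).
\]
Computing with the generator above gives
\[
A_W(v,\theta)=A_X(v)+v(K_X)-\theta=A_{X^+}(v)+v(K_{X^+})-\theta .
\]
As $\theta$ varies, $A_W$ runs over the interval $[A_X(v),A_{X^+}(v)]$ at unit speed. In particular, $W$ is log terminal. Applying \eqref{e:LPR} to $W$ and integrating over $\theta$ first, we find
\[
e_{st}(W)=e_{st}(X)-e_{st}(X^+).
\]

The fixed locus $W^{\CC^*}$ embeds as a closed subset of $X_0$, so it is complete. It is nonempty, since otherwise a multiple of $K_X$ would be locally trivial over $X_0$. By Lemma~\ref{l:fixed}(i), the fixed locus of $Q\times\CC^*$ is therefore a nonempty disjoint union of points and copies of $\PP^1$. Theorem~\ref{t:one}(i) and Lemma~\ref{l:fixed}(ii) give $e_{st}(W)\geq1$.

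Finally, every variety in the program satisfies $e_{st}\geq e\geq2$, by Theorem~\ref{t:one}(ii) and Lemma~\ref{l:fixed}(i). This gives the bound on the number of steps.
\end{proof}

\subsection{Examples}

Suppose that the $z_i$ satisfy a single linear relation, which involves all of them. Then $\nul(y)=\min_iy_i$. For a log terminal hypersurface $\sum x_i^{l_i}=0$ with at least three pairwise coprime exponents, Theorem~\ref{t:formula} gives
\[
e_{st}=1+\frac{\prod_i(1-1/l_i)}{\sum_i1/l_i-1}.
\]
For the exponents $(2,3,5)$ this is $9$, the Euler characteristic of the minimal resolution of the $E_8$ singularity.

For $x_1x_4+x_2^3-x_3^2=0$ we get $1+\frac23\cdot\frac12\big/\big(\frac13+\frac12\big)=\frac75$. This differs from the value $6/5$ stated in \cite[Section 6.1]{LPR}, so we check it directly. Two point blow-ups give a log resolution. Its exceptional divisors are $\mathbb F_2$ and $\PP^2$, with log discrepancies $2$ and $5$, and they meet along a conic. Hence $e_{st}=\frac22+\frac15+\frac2{10}=\frac75$.

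\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $X\subset\AA^5$ be a weighted homogeneous hypersurface with an isolated singularity and an effective $\CC^*$-action. It is factorial by Grothendieck's theorem \cite[Expos\'e XI]{SGA}, and $e(X)=1$. Let $a$ be the sum of the weights minus the degree, and assume $a>0$.

Let $E=(X\setminus0)/\CC^*$ be the exceptional divisor of the weighted blow-up. Near a point $p\in E$ with stabilizer of order $k(p)$, the blow-up is a quotient of $\AA^1\times\AA^3$ by a cyclic group of that order. On this cover $E$ has log discrepancy $a$, and the other coordinate hyperplanes have log discrepancy $1$. So $X$ is log terminal, and Lemma~\ref{l:toric} gives
\[
e_{st}(X)=\frac1a\int_Ek(p)\,de .
\]

Consider first $x_1^2+x_2^2+x_3^2=s^{2d}+t^{2d}$ with weights $(d,d,d,1,1)$, so that $a=d+2$. The maximal torus of $\mathrm{SO}_3$ fixes two points of $E$ and a double cover of $\PP^1$ with $2d$ branch points. Thus $e(E)=6-2d$. The stabilizer has order $d$ on the conic $s=t=0$ and is trivial elsewhere. Therefore
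\[
e_{st}=\frac{(6-2d)+2(d-1)}{d+2}=\frac4{d+2},
\]
which equals $1$ for $d=2$. The general orbits of a Borel subgroup of $\mathrm{SO}_3\times\CC^*$ have dimension $3$, so the complexity is one.

Consider next $xy=z_1^d+z_2^d+z_3^d$ with $d\geq2$ and weights $(1,d-1,1,1,1)$, so that $a=3$. The torus acting by $(\lambda x,\lambda^{-1}y)$ fixes two points of $E$ and a smooth plane curve of degree $d$. Thus $e(E)=2+3d-d^2$. The stabilizer has order $d-1$ at one point and is trivial elsewhere. Therefore
\[
e_{st}=\frac{d(4-d)}3,
\]
which equals $1$ for $d=3$. Together with the grading, this torus gives an action of complexity two.
\end{proof}

For larger $d$ the inequality $e_{st}\geq e$ fails in both families, and in the second family $e_{st}$ becomes negative.

\end{document}
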